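\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cut}{\,\vert\,}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}:}

\begin{document}
\title[On the Markov theorem for the oriented Thompson group $\vec F$]{On the Markov theorem for the oriented Thompson group $\vec F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones' construction assigns an oriented link $\vec{\mathcal L}(g)$ to each element $g$ of the oriented Thompson group $\vec F$, and Aiello proved that every oriented link occurs. We give an explicit finite list of moves that relate two elements of $\vec F$ if and only if they have the same oriented link. We do the same for $F$ and unoriented links. This answers Jones' question about an analogue of Markov's theorem. All the moves but one are local substitutions of bounded size, and we prove that such substitutions alone can never suffice.
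\end{abstract}
\maketitle

\section{Introduction}
In \cite{Jo14} Vaughan Jones found a way of turning the elements of Thompson's group $F$ into links, and those of a subgroup $\vec F$ into oriented links. He showed that every unoriented link occurs, and that every oriented link occurs once some split unknots are added. Aiello \cite{Ai20} removed the extra unknots. Thus the map $\vec{\mathcal L}$ from $\vec F$ to oriented links is onto, which is the counterpart of Alexander's theorem on closed braids. Later work has dealt with regular isotopy \cite{RS}, conjugacy classes \cite{BS}, pointed links \cite{Te} and the number of leaves needed for a given link \cite{LW,Ai26}. None of these results says when two elements give the same link. Jones asked for such a Markov theorem in \cite[Section 7]{Jo18}. The problem is raised for $\vec F$ at the end of \cite{Ai20} and is recorded as open in \cite{Te}, where some candidate moves for the Brown--Thompson group $F_3$ are found; see also \cite[Section 6]{CLM}.

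Here we solve it for both $\vec F$ and $F$ (Theorems \ref{main} and \ref{unoriented}), so that Aiello's surjection becomes a bijection modulo an explicit finite list of moves. All the moves but one replace a bounded piece of a word encoding the tree diagram. The remaining one exchanges a bounded piece with a piece of arbitrary length. This cannot be improved: no finite list of local substitutions is enough (Theorem \ref{nonlocal}).

The idea of presenting isotopy by relations among words read along a line comes from Dynnikov's three-page approach \cite{Dy}, in which finitely many local relations do suffice. We return to tree diagrams by substitutions in the style of \cite{Jo14,Ai20}, one of which is the graph in the Lemma of \cite{Ai20}. The oriented case has a further difficulty, because the third Reidemeister move destroys the $2$-colourability of a Tait graph. We therefore prove a Reidemeister theorem for $2$-coloured graphs (Lemma \ref{reid}), using the tube equivalence of Seifert surfaces \cite{Li,BFK} and Matsuzaki's moves for spatial surfaces \cite{Ma}. The relation between diagram moves and tubes is used in the opposite direction in \cite{BFK,Ya}.

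Section 2 recalls Jones' construction and encodes it by words. Section 3 contains the moves and the proof of the Markov theorem. Section 4 shows that local substitutions are not enough.

\section{Preliminaries on tree diagrams, signed graphs and words}
An element $g\in F$ is represented by a unique pair $(T_+,T_-)$ of rooted planar binary trees, with the same number $N+1$ of leaves, that is \emph{reduced}, i.e.\ has no opposing carets \cite{CFP}. Jones encodes any pair of trees by a plane graph $\Gamma(T_+,T_-)$ with vertices $0,\dots,N$ on the horizontal axis, one to the left of each leaf. This gives a bijection between pairs of trees and plane graphs in which every vertex $i>0$ receives from the left exactly one edge in the upper half-plane and one in the lower half-plane \cite[Section 4.1]{Jo14}. Upper edges are positive and lower edges are negative. The link $\mathcal L(g)$ is the one whose Tait graph is the graph of the reduced pair. The subgroup $\vec F$ consists of the elements whose graph is $2$-colourable. We call the colours $\oplus$ and $\ominus$, and give the vertex $0$ the colour $\oplus$.

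It is convenient to allow more general graphs. A \emph{marked graph} is a finite plane graph whose edges carry finitely many marks, possibly none, each with a sign. Thicken the graph in the plane and insert at each mark a half-twist of that sign. The boundary of this surface is the link of the graph. A Tait graph is a marked graph with one mark on each edge. A \emph{colouring} assigns $\oplus$ or $\ominus$ to each component of the complement of the marks, so that the colour changes at every mark. It orients the surface, with the $\oplus$ parts facing up, and hence the link. For $g\in\vec F$ this defines $\vec{\mathcal L}(g)$.

We regard marked graphs up to planar isotopy and up to contraction of unmarked edges that are not loops. A \emph{square} is a $4$-cycle that bounds an empty face, has one mark on each side with alternating signs, and has one further edge, an \emph{arm}, at each vertex. We use the following moves and their inverses.
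\begin{itemize}
\item[I.] Erase a mark next to a univalent vertex.
\item[IIa.] Erase two consecutive marks of opposite signs.
\item[IIb.] Delete two edges that bound an empty bigon and carry one mark each, of opposite signs.
\item[Q.] If each arm of a square carries a mark, and opposite arms carry opposite signs, erase these four marks (Figure \ref{figQ}).
\end{itemize}
In the coloured case the colours away from the move are kept. Graphs related by these moves are called \emph{equivalent}. The first three are Reidemeister moves. The link diagram of a square is the boundary of one flat band crossing another, and Q cancels two half-twists on each of these bands. So equivalent coloured graphs have the same oriented link.

\begin{figure}[ht]
\caption{The move Q. Up to rotation there are two cases, $\sigma=\pm$.}\label{figQ}
\[
\begin{tikzpicture}[thick,scale=.9]
\foreach \x in {0,5}{
\begin{scope}[xshift=\x cm]
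\draw (-.5,-.5) rectangle (.5,.5);
\foreach \i in {-1,1}{\foreach \j in {-1,1}{
\draw (.5*\i,.5*\j)--(1.6*\i,.9*\j); \fill (.5*\i,.5*\j) circle (2pt);}}
\node at (0,.7) {$\sigma$}; \node at (0,-.7) {$\sigma$};
\node at (-.9,0) {$-\sigma$}; \node at (.9,0) {$-\sigma$};
\end{scope}}
\foreach \i in {-1,1}{\node at (1.1*\i,1) {$+$}; \node at (1.1*\i,-1) {$-$};}
\node at (2.5,0) {$\leftrightarrow$};
\end{tikzpicture}
\]
\end{figure}

A \emph{word} in the letters $a,b,A,B,\vert$ draws a graph from left to right, starting from a single \emph{current} vertex on the axis:
\begin{itemize}
\item $a$ (resp.\ $b$) starts an upper (resp.\ lower) edge at the current vertex;
\item $A$ (resp.\ $B$) ends the innermost unfinished upper (resp.\ lower) edge at the current vertex;
\item the bar creates a new vertex, which becomes the current one.
\end{itemize}
We draw each vertex as a segment of the axis, so that each letter occupies a vertical strip. An upper edge has a positive mark, placed in the strip of its letter $A$. A lower edge has a negative mark, placed in the strip of its letter $b$. A word is \emph{closed} if $a,A$ form a correct bracketing and so do $b,B$. It is \emph{coloured} if its graph is.

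Let $c$ be a new letter that draws the same graph as $\vert AB$. A \emph{Thompson word} is a word in $a,b,c$. If $p_i$ upper and $q_i$ lower edges start at the vertex $i$, then $\Gamma(T_+,T_-)$ is drawn by
\[
a^{p_0}b^{q_0}c\;a^{p_1}b^{q_1}c\cdots a^{p_{N-1}}b^{q_{N-1}}c .
\]
Hence pairs of trees correspond to closed Thompson words modulo $ab=ba$. The leaf to the right of $i$ is a left child in $T_+$ exactly when $p_i>0$, and likewise for $T_-$. So the pair is reduced if and only if
\begin{equation}\label{reduced}
\text{there is no $i$ with $p_i,q_i>0$ and $p_{i+1}=q_{i+1}=0$.}
\end{equation}
We identify each element of $F$ with its reduced word, modulo $ab=ba$. In terms of the usual generators, $x_0^{p_0}x_1^{p_1}\cdots x_1^{-q_1}x_0^{-q_0}$ is the normal form of the copy of $g$ supported on $[0,1/2]$. Our moves can thus be read as operations on the exponents of a normal form.

\section{Main result}
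The moves are written in terms of the Thompson words
\begin{gather*}
e_0=abc,\qquad e_1=a^2bc\,ab^3c\,bc\,a^2c\,c,\\
\alpha=a\,e_1\,bc\,bc,\qquad \beta=b\,e_1\,ac\,ac,\qquad \theta=a\,e_0\,\alpha ,
\end{gather*}
see Figure \ref{figwords}. The graph of $e_1$ is the one in the Lemma of \cite{Ai20}. A \emph{spelling} of a word is a Thompson word obtained by replacing each $A$ by $\alpha$, each $B$ by $\beta$, and each bar by either $e_0$ or $e_1$.

\begin{figure}[ht]
\caption{The graphs of $e_1$ and of $\alpha$.}\label{figwords}
\[
\begin{tikzpicture}[thick,baseline=0]
\foreach \i/\j in {0/1,1/2,0/3,3/4,3/5} \draw (\i,0) to[out=65,in=115] (\j,0);
\foreach \i/\j in {0/1,1/2,2/3,1/4,1/5} \draw (\i,0) to[out=-65,in=-115] (\j,0);
\foreach \i in {0,...,5} \node[fill=white,inner sep=1pt] at (\i,0) {\scriptsize $\i$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[thick,baseline=0]
\draw (0,0) to[out=65,in=115] (2.6,0);
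\draw (1.6,0) to[out=-65,in=-115] (2.6,0);
\draw (2.6,0) to[out=-65,in=-115] (3.6,0);
\draw (-.3,1.1) to[out=0,in=115] (3.6,0);
\draw[dotted] (0,0)--(1.6,0);
\node[draw,thin,fill=white,inner sep=2pt] at (.8,0) {\scriptsize $e_1$};
\foreach \x/\i in {0/0,1.6/1,2.6/2,3.6/3} \node[fill=white,inner sep=1pt] at (\x,0) {\scriptsize $v_{\i}$};
\end{tikzpicture}
\]
\end{figure}

The words $\tau=a\cut A$ and $\bar\tau=b\cut B$ draw a positive and a negative edge to the next vertex. Put
\[
D=a\cut Bb\cut A,\qquad Y=a\,\bar\tau\,B\,\tau\,b\,\bar\tau\,A .
\]
The moves are a stabilisation and an exchange,
\begin{align*}
&\text{(S)} & c&\leftrightarrow \cut AB,\\
&\text{(E)} & \cut A^ia^j\cut W\cut&\leftrightarrow\cut W\cut A^ia^j\cut \qquad (1\le i+j\le 3),
\end{align*}
where $W$ is any word whose upper edges both start and end within $W$, together with
\begin{align*}
&\text{(M1)}\quad Ab\leftrightarrow bA,\quad AB\leftrightarrow BA, &&\text{(M4)}\quad \tau\cut\leftrightarrow\cut,\\
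&\text{(M2)}\quad \tau\bar\tau\leftrightarrow\emptyset, &&\text{(M5)}\quad \cut a\tau b\cut\leftrightarrow\cut b\tau a\cut,\\
&\text{(M3)}\quad \cut Ab\cut Ba\cut\leftrightarrow\cut, &&\text{(M6)}\quad DYD\leftrightarrow Y.
\end{align*}
For unoriented links, (M6) will be replaced by
\[
\text{(U1)}\quad aA\leftrightarrow\emptyset,\qquad\qquad \text{(U2)}\quad \tau\,b\,D\leftrightarrow a\,\bar\tau\,b\,\bar\tau\,A .
\]
Each numbered move includes its \emph{mirror}, obtained by swapping $a$ with $b$ and $A$ with $B$.

Two elements of $F$ \emph{differ by a move} if their reduced words differ by replacing a spelling of one side with a spelling of the other. In (E), $W$ is the same Thompson word on both sides. If both sides of a move begin (resp.\ end) with a bar, and the move is applied at the beginning (resp.\ end) of the word, we also allow these two bars to be spelled each as $\emptyset$ or $\theta$. A move between elements of $\vec F$ is \emph{coherent} if, for every letter that it leaves alone (including those of $W$), the current vertices before and after that letter keep their colours.

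We first check that the moves do not change the link.

\begin{lemma}\label{sound}
The graph of a spelling of a word reduces to the graph of that word by moves {\rm I, IIa, IIb}, each performed in the strip of one spelled letter. All the moves above preserve $\mathcal L$, and the coherent moves {\rm (S), (E), (M1)--(M6)} preserve $\vec{\mathcal L}$.
\end{lemma}
\begin{proof}
A move IIb turns $e_0$ into a bar. In $e_1$, delete the double edges $01$ and $12$, remove the univalent vertex $2$, and cancel the marks on $14$ and $34$. The edges $15$ and $35$ now bound a bigon. After deleting them, only the pendant edge $03$ remains, and we remove it. So $e_1$ also reduces to a bar. In $\alpha$ the vertex $v_1$ then becomes univalent. Once it is removed, the two marks next to $v_2$ cancel and $v_0$ merges with $v_3$, which gives $A$. The same argument applies to $\beta$. In particular $\theta$ reduces to $\tau$, which is a pendant edge when it stands at an end of the word.

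It remains to compare the two sides of each move before spelling. For (S), (E), (M1) and (M5) the graphs are isotopic. The moves (M2) and (M3) are of type IIa, and (M4) is of type I. In a strip entered by the current vertex and one lower edge, $D$ draws two parallel lines, the upper with a positive mark and the lower with a negative one. The word $Y$ draws a square with positive top side, followed by a negative mark on its lower right arm. So (M6) is the move Q with $\sigma=+$. Likewise its mirror is Q with $\sigma=-$. The move (U1) removes an empty loop with one mark. The move (U2) exchanges a star with signs $+,+,-$ and a triangle whose opposite sides have signs $-,-,+$. These two are Reidemeister moves of the first and third kind.

Finally, a colouring of a connected graph is determined by the colour of one point. For a coherent move, the colouring carried along by these graph moves is therefore the correct one on every component that meets an unaltered letter. Any other component is a tree. It contributes a split unknot, whose orientation is immaterial.
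\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Two elements $g,h\in\vec F$ satisfy $\vec{\mathcal L}(g)=\vec{\mathcal L}(h)$ if and only if they are related by a finite sequence of coherent moves {\rm (S), (E), (M1)--(M6)}. Hence $\vec{\mathcal L}$ induces a bijection from $\vec F$, modulo these moves, onto the set of isotopy classes of oriented links.
\end{theorem}

The proof has three parts. First we connect the graphs of $g$ and $h$ through coloured marked graphs (Lemma \ref{reid}). Then we convert this sequence into a sequence of coloured words (Lemma \ref{words}). Finally we spell these words so that all of them are reduced and lie in $\vec F$.

For the first part, a \emph{diagram} is defined like a coloured marked graph, except that its edges may cross over one another. It describes an oriented surface, and every Seifert surface arises in this way. Seifert surfaces are always connected. We use two known results.
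\begin{itemize}
\item[(T)] Any two Seifert surfaces of an oriented link are related, through Seifert surfaces, by ambient isotopies and by additions and removals of tubes \cite[Theorem 8.2]{Li}.
\item[(R)] Suppose that two unmarked trivalent diagrams of colour $\oplus$ (circles are allowed) describe isotopic oriented surfaces. Then they are related by planar isotopy, the framed first Reidemeister move, the second and third Reidemeister moves, passing a strand over or under a vertex, and the IH move, which contracts an edge and expands another \cite[Theorem 3.5]{Ma}.
\end{itemize}

\begin{lemma}\label{reid}
Connected coloured marked graphs with the same oriented link are equivalent.
\end{lemma}
\begin{proof}
We associate with each connected diagram a coloured marked graph, its \emph{flattening}, and show that its equivalence class depends only on the oriented link. A diagram without crossings will be its own flattening, so this proves the lemma.

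\step{1} \emph{Flattening.} If the two strands at a crossing have different colours, replace the crossing by the square with the same link diagram. If they have the same colour, first put two opposite marks on one strand, one on each side of the crossing, and then do the same. By Q and IIa, each of the two choices on one strand is equivalent to each of the two choices on the other. So the class of the flattening is well defined.

This class does not change when a mark slides through a crossing. Indeed, the colours at the crossing agree either before or after the slide. Flatten that diagram so that one of the two new marks cancels the sliding mark. The result is the flattening of the other diagram.

\step{2} \emph{Passing a strand $\gamma$ over or under a vertex $v$.} By Step 1 we may assume that $\gamma$ and $v$ have different colours and that there are no marks nearby.

Suppose that $v$ is univalent and $\gamma$ crosses its edge. In the flattening, $v$ becomes a bivalent corner of the square. The two marks next to it cancel, and the other two sides then form a bigon, which IIb removes. The crossing has disappeared.

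Suppose that $v$ is trivalent and $\gamma$ crosses two of its edges. The two squares share $v$ and a vertex $v'$ on $\gamma$. The two sides joining $v$ to $v'$ have opposite signs, and IIb removes them. Then $v'$ is bivalent and the two marks next to it cancel. What remains is the square for the crossing of $\gamma$ with the third edge.

A point of an edge can be regarded as a trivalent vertex with a short pendant edge. So these two cases give the second Reidemeister move. Together with Step 1, they allow $\gamma$ to pass over any marked graph, and in particular over a flattened crossing. This gives the third Reidemeister move.

\step{3} \emph{Curls.} At the crossing of a curl, let $\sigma$ be the sign of the side of the square that faces the loop. Flatten with the mark $-\sigma$ on the loop and the mark $\sigma$ outside it. The loop and that side are removed by IIb, and the two adjacent sides by I. The opposite side, of sign $\sigma$, remains. So the curl may be replaced by two marks $\sigma$. Since the boundary tangle has not changed, this is the full twist obtained by pulling the curl straight. The framed first Reidemeister move follows, using IIa.

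\step{4} \emph{Turning a vertex over.} For a univalent vertex this is the move I. Turn a trivalent vertex over around one of its edges. This reverses its colour, puts a mark $\sigma$ on that edge, and puts a mark $-\sigma$ on each of the other two, which now cross. In the square $v_1v_2v_3v_4$ of this crossing, the side $v_1v_2$ facing the vertex has sign $\sigma$.

Place one mark $-\sigma$ before the crossing, on the arm of $v_2$, and the other after it, on the arm of $v_3$. Contract the vertex to $v_1$. Then IIb removes the side $v_1v_2$ and the arm of $v_2$, and I removes the side $v_2v_3$. Now $v_1$ and $v_3$ are bivalent, and the two marks next to each of them cancel. We are left with the original vertex.

\step{5} \emph{Isotopy.} Given a connected diagram, expand it so that it has vertices and all of them have valence $1$ or $3$. Turn over those of colour $\ominus$. Each edge now has an even number of marks, which we gather, cancel and trade for curls. Then retract the pendant edges by Step 2. None of this changes the oriented surface up to isotopy, or the class of the flattening. We end with a single vertex of colour $\oplus$ if the surface is a disc, and with a diagram as in (R) otherwise. By (R) and Steps 2 and 3, the class of the flattening depends only on the isotopy class of the oriented surface.

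\step{6} \emph{Tubes.} Let $\Sigma'$ be obtained from $\Sigma$ by adding a tube along an arc. By an ambient isotopy, make the arc a short vertical segment joining two horizontal discs of $\Sigma$. Choose a spine of $\Sigma$ that crosses the upper disc from east to west and the lower one from north to south. Shrinking $\Sigma$ to this spine gives a diagram of $\Sigma$ with a crossing at the arc. Its two strands have different colours, because the orientation extends over the tube.

Near the arc, $\Sigma'$ is a vertical cylinder with two flaps on its upper rim, pointing east and west, and two on its lower rim, pointing north and south. Tilt the wall so that the upper rim leans outwards in the east and west, and the lower rim in the north and south. The wall stays vertical along four segments, which are the four half-twists of a square. Hence replacing the crossing by its square gives a diagram of $\Sigma'$. The two diagrams have the same flattening, and (T) completes the proof.
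\end{proof}

For the second part, consider closed coloured words in $a,b,A,B,\vert$, without spelling them. We call two of them \emph{related} if they are connected by a sequence of the replacements (E), (M1)--(M6), $ab\leftrightarrow ba$ and
\[
\text{(P)}\qquad ab\cut AB\leftrightarrow\cut ,
\]
each keeping the colours in the unaltered part. Here a bar that begins (resp.\ ends) both sides of (E), (M4) or (M5) may also stand for the beginning (resp.\ end) of the word.

\begin{lemma}\label{words}
Closed coloured words with equivalent graphs are related.
\end{lemma}
\begin{proof}
Write $[u]$ for a coloured word $u$ enclosed between bars, and put $[u][u']=[u\cut u']$. Form the category whose objects are the pairs of lists of colours of unfinished upper and lower edges. Its morphisms are the possibly empty products of such brackets, modulo the replacements above. We compose from left to right and omit the colours from the notation. Thus (M3) reads $[Ab][Ba]=1$. This relation needs an unfinished edge, so in a closed word it always has a bracket on each side. Hence two closed words $\xi,\xi'$ are related if and only if $[\xi]=[\xi']$. We shall compute $[\xi]$ from the graph of $\xi$.

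\step{1} \emph{Generators.} The morphism $s=[Ab]$ turns the innermost upper edge into a lower edge of the same colour. By (M3), $\bar s=[Ba]$ is its inverse. By (M2),
\begin{equation}\label{fusion}
[ua]\,s\,[Bu']=[u\,\tau\bar\tau\,u']=[uu'].
\end{equation}
Let $\mathcal M$ be the full subcategory of objects with no lower edges. We list the upper edges from top to bottom. For $f$ in $\mathcal M$, define $1_m\otimes f\otimes 1_n=s^nf\bar s^{\,n}$, read with $m$ extra edges above those of $f$ and $n$ extra edges below them. This is functorial in $f$.

If there are $n$ unfinished lower edges before a word $u$, and $n'$ after it, put
\[
\rho(u)=s^{n+1}[Bua]\,\bar s^{\,n'} .
\]
This is a morphism of $\mathcal M$ in which the current vertex is treated as one more strand, between the upper and the lower edges. Define
\begin{gather*}
\eta=[a],\qquad \epsilon=s[B],\qquad \Delta=\rho(a)=s[Baa],\qquad \mu=\rho(B)=s^2[BBa],\\
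t=\rho(\tau)=[Aa],\qquad \bar t=\rho(\bar\tau).
\end{gather*}
We have $\rho(\emptyset)=1$, and \eqref{fusion} gives
\begin{equation}\label{rho}
\rho(uu')=\rho(u)\rho(u'),\qquad s^n[u]\,\bar s^{\,n'}=(1\otimes\eta\otimes1)\,\rho(u)\,(1\otimes\epsilon\otimes1).
\end{equation}
In particular $t\bar t=\bar tt=1$ by (M2). The word $d=a\cut B$ has $\rho(d)=s^2\bar s^{\,2}=1$. Moreover $a\bar\tau=bd$ because $ab=ba$, and $\tau B=dA$ because $AB=BA$. Therefore
\begin{equation}\label{letters}
\rho(b)=\Delta(1\otimes\bar t),\qquad \rho(A)=(t\otimes1)\mu,\qquad \rho(\cut)=\epsilon\eta ,
\end{equation}
the last equality holding by definition. By \eqref{rho} and \eqref{letters}, $\mathcal M$ is generated by the morphisms $1\otimes f\otimes1$ with $f\in\{\eta,\epsilon,\Delta,\mu,t,\bar t\}$.

\step{2} \emph{The category $\mathcal M$ is strict monoidal.} We must prove the interchange law $(f\otimes1)(1\otimes f')=(1\otimes f')(f\otimes1)$. If $f'$ goes from $k$ to $l$ strands, this says that $f$ commutes with $\bar s^{\,k}f's^l$. The latter is an identity or has the form $[W]$ with $W$ as in (E). So the law holds for all $f'$ when $f$ is one of
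\begin{gather*}
[a]=\eta,\qquad [Aa]=t,\qquad [A]=t\epsilon,\qquad [Aaa]=t\Delta,\\
[AAa]=(1\otimes t)\rho(A)=(1\otimes t)(t\otimes 1)\mu ,
\end{gather*}
where we used \eqref{fusion}. The morphisms $f$ for which it holds for all $f'$ are closed under composition, inversion and $f\mapsto1\otimes f\otimes1$. Hence it holds for every $f$.

\step{3} \emph{Each colour is a Frobenius algebra.} Apply $\rho$ to the relations $ab=ba$, $AB=BA$, $aB=Ba$, $Ab=bA$, and cancel the invertible factors $t,\bar t$. We obtain, in this order, the coassociativity of $\Delta$, the associativity of $\mu$, and the two equalities
\[
(\Delta\otimes1)(1\otimes\mu)=\mu\Delta=(1\otimes\Delta)(\mu\otimes1).
\]
By \eqref{fusion}, $\Delta(1\otimes\epsilon)=s[Baa]s[B]=1$ and $(\eta\otimes1)\mu=s[a]s[BBa]=1$. Expanding $t=\rho(a\cut A)$ and $\bar t=\rho(b\cut B)$ by \eqref{letters} now gives
\[
t=t\,(1\otimes\eta)\mu,\qquad \bar t=\Delta(\epsilon\otimes1)\,\bar t ,
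\]
and these yield the other unit and counit laws.

Next, \eqref{rho} gives $[a\tau b]\bar s=\eta\Delta$ and $[b\tau a]\bar s=\eta\Delta(t\otimes\bar t)$. So (M5) implies
\begin{equation}\label{dual}
\eta\Delta(t\otimes1)=\eta\Delta(1\otimes t),\qquad \eta\Delta(\bar t\otimes1)=\eta\Delta(1\otimes\bar t).
\end{equation}

\step{4} \emph{The value of a graph.} We may now use the standard graphical calculus \cite{RT,La}, which we recall. Let $m_{i,j}$ be the $i$-fold product followed by the $j$-fold coproduct. By the Frobenius axioms, joining $m_{i,j}$ to $m_{k,l}$ along one strand gives $m_{i+k-1,j+l-1}$. Put a coloured marked graph in general position, and regard the points with vertical tangent as bivalent vertices. Its \emph{value} is obtained by reading it from left to right. A vertex with $i$ half-edges on its left and $j$ on its right contributes $m_{i,j}$, a positive mark contributes $t$, and a negative mark contributes $\bar t$.

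A generic isotopy changes this description in four ways. It exchanges the order of two events, creates or cancels two vertical tangencies, bends a half-edge from one side of a vertex to the other, or moves a mark through a vertical tangency. The first change preserves the value by Step 2. The next two preserve it by the joining rule, as does the contraction of an edge. The last preserves it by \eqref{dual} and by its transpose, which is the same statement for $\mu\epsilon$. So the value is well defined.

By \eqref{rho} and \eqref{letters}, the piece of graph drawn by a word $u$ has value $\rho(u)$, and the graph of a closed word $\xi$ has value $\eta\,\rho(\xi)\,\epsilon=[\xi]$.

\step{5} \emph{Equivalent graphs have the same value.} By Step 4 it is enough to check each move in one position. For I, (M4) gives $t\epsilon=s[B\tau]=\epsilon$, and hence also $\bar t\epsilon=\epsilon$. The move IIa is $t\bar t=1$. Applying $\rho$ to (P) gives $\Delta(t\otimes\bar t)\mu=\epsilon\eta$, which is IIb. Finally, apply $\rho$ to (M6) and to its mirror, and cancel the extra mark on one arm. As seen in the proof of Lemma \ref{sound}, this gives the two cases of Q.
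\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Coherent moves preserve $\vec{\mathcal L}$ by Lemma \ref{sound}, and $\vec{\mathcal L}$ is onto by \cite{Ai20}. It remains to connect two elements $g,h$ with the same oriented link.

For a closed coloured word $\xi$, define a Thompson word $\varphi(\xi)$ as follows. Spell each bar as $e_0$ if the vertices on its two sides have different colours, and as $e_1$ otherwise. Put $\theta$ in front if the first vertex has colour $\ominus$. Always put $\theta$ at the end.

The graphs of $e_0,e_1,\alpha,\beta,\theta$ are $2$-colourable. The first and last vertices have different colours in $e_0$ and $\theta$, and the same colour in $e_1,\alpha,\beta$. So the colouring of $\xi$ extends to $\varphi(\xi)$, whose first vertex gets the colour $\oplus$. In $\varphi(\xi)$, a vertex $i+1$ with $p_{i+1}=q_{i+1}=0$ is either the vertex $4$ of a copy of $e_1$, and then $q_i=0$, or the last vertex, and then $p_i=0$. By \eqref{reduced}, $\varphi(\xi)$ is the reduced word of an element of $\vec F$.

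Let $\xi_g$ be the coloured word obtained from the word of $g$ by writing $\vert AB$ for each $c$. We pass from $g$ to $\varphi(\xi_g)$ by applying (S) to each of the original letters $c$, with the spelling just described, and then appending $\theta$ by (M4). These moves are coherent. They preserve \eqref{reduced}: inside the inserted words the only vertices that start no edge are the vertices $4$ of the copies of $e_1$, and these words end with $cac$ or $cbc$. We treat $h$ in the same way.

By Lemmas \ref{reid} and \ref{words}, $\xi_g$ and $\xi_h$ are related. Apply $\varphi$ to a sequence of replacements between them. A replacement (E) or (M1)--(M6) becomes a coherent move of the same name. A replacement $ab\leftrightarrow ba$ does not change the group element. In (P) the two vertices have different colours, so it becomes $ab\,e_0\alpha\beta\leftrightarrow ab\,c$, which is a coherent move (S). This connects $\varphi(\xi_g)$ to $\varphi(\xi_h)$, and hence $g$ to $h$.
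\end{proof}

The unoriented case follows from the same argument.

\begin{theorem}\label{unoriented}
Two elements $g,h\in F$ satisfy $\mathcal L(g)=\mathcal L(h)$ if and only if they are related by a finite sequence of moves {\rm (S), (E), (M1)--(M5), (U1), (U2)}.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{sound}. For the other, note that a marked graph is a spine of the shaded regions of its link diagram, so the diagram determines it up to isotopy and contraction. By Reidemeister's theorem, marked graphs with the same link are therefore related by I, IIa, IIb, the removal of an empty loop with one mark, and the star--triangle move on a star whose signs are not all equal. Up to rotation, the last two are the graph moves given by (U1), (U2) and their mirrors. This replaces Lemma \ref{reid}.

Now repeat the proof of Lemma \ref{words} without colours. The relation (M6) was used only in Step 5, where (U1) and (U2) take its place. Conclude as in Theorem \ref{main}, spelling every bar as $e_0$ and putting no $\theta$ in front.
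\end{proof}

\section{Local substitutions are not enough}
We say that two closed Thompson words $w_1uw_2$ and $w_1u'w_2$ differ by a \emph{local substitution of size $R$} if $u$ and $u'$ have at most $R$ letters, and the tangles lying over their strips are isotopic relative to the boundary. If $w_1$ or $w_2$ is empty, the strip extends to infinity on that side. In this section we do not identify $ab$ with $ba$, since this replacement is itself a local substitution. By the proof of Lemma \ref{sound}, all our moves except (E) are local substitutions of bounded size.

The next theorem shows that the exchange can be neither omitted nor replaced by finitely many local substitutions. It was suggested by an analogy with the Houghton groups: the one with three rays is finitely presented, while the one with two rays is not \cite{Br}.

\begin{theorem}\label{nonlocal}
For every $R$ there are $g,h\in\vec F$ with $\vec{\mathcal L}(g)=\vec{\mathcal L}(h)$ whose words are not connected by local substitutions of size $R$. This holds even if the intermediate words need not be reduced or $2$-colourable.
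\end{theorem}
\begin{proof}
We may assume that $R\ge20$, the length of $\alpha$. A \emph{position} in a word is a gap between letters. Its \emph{upper} and \emph{lower heights} are the numbers of unfinished upper and lower edges there. The vertical plane at a position meets the link in two points for each unfinished edge and in two points for the current vertex.

Let $K$ be an oriented link with $16R+19$ components whose pairwise linking numbers are all non-zero, and let $\xi$ be a closed coloured word for $K$. Put $h=\varphi(\cut\xi\cut)$. Choose $k>R$ larger than all the upper heights in $h$, and put
\[
g=\varphi\big(a^{k+1}b^{k+1}\cut\xi\cut B^{k+1}A^{k+1}\big).
\]
In both cases the first vertex has colour $\oplus$ and the last has colour $\ominus$ before spelling. Both links are the split union of $K$ and two unknots. Suppose that a sequence of local substitutions of size $R$ leads from $g$ to $h$. Fix an isotopy for each substitution, and use these isotopies to identify the components of all the links in the sequence.

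\step{1} \emph{A path of positions of almost constant upper height.} Call a letter a \emph{gate} if the upper heights on its two sides are $k$ and $k+1$, in either order. For each substitution $w_1uw_2\to w_1u'w_2$, pair every gate in $w_1$ or $w_2$ with its copy in the next word. The total number of gates in $u$ and $u'$ is even, since they have the same initial and final heights. Pair these gates arbitrarily. A gate of $g$ now belongs to one pair, a gate of an intermediate word belongs to two, and $h$ has no gates. So the pairs lead from the first gate of $g$ to another gate of $g$. That gate lies in the spelling $\alpha^{k+1}$ of $A^{k+1}$.

Following the pairs gives a sequence of positions $\pi_0,\dots,\pi_r$. Consecutive positions are either separated by one letter of a word, or are the same position outside the altered strip in two consecutive words. (To go from a gate of $u$ to a gate of $u'$, we pass through their common left end.) We start just after $a^{k+1}$ and finish at the end of one of the factors of $\alpha^{k+1}$. All the upper heights along the way lie between $k-R$ and $k+1+R$. The lower height is $0$ at $\pi_0$ and at $\pi_r$. By Lemma \ref{sound}, $K$ lies entirely to the right of the plane at $\pi_0$, and entirely to the left of the plane at $\pi_r$.

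At $\pi_0$, the $k-R$ outermost upper edges meet the plane in points of the two unknots. No step of the path affects these points. Call a component of $K$ \emph{active} at $\pi_l$ if it meets the plane at an upper edge or at the current vertex. Then at most $2(2R+1)+2=4R+4$ components are active at each position.

The \emph{state} of a component at $\pi_l$ is \emph{cut} if it meets the plane, and otherwise \emph{left} or \emph{right}. An interval $[i,j]$ is an \emph{excursion} of level $n$ if the lower height equals $n$ at $\pi_i$ and $\pi_j$ and is at least $n$ in between. During an excursion, the points on the $n$ outermost lower edges are not affected.

\step{2} \emph{Let $y,z$ be distinct components of $K$, inactive at both ends of an excursion $[i,j]$. If the states of $y$ at the two ends differ, then so do those of $z$.} Each of $y,z$ is cut at $\pi_i$ if and only if it is cut at $\pi_j$. So we may assume that $y$ is on the right at $\pi_i$ and on the left at $\pi_j$. If $z$ is not cut, it lies on the same side as $y$ at both ends, because $\lk(y,z)\neq0$, and we are done.

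Suppose that $z$ is cut. In the plane at $\pi_l$, let $H_l$ be a half-plane that meets the link exactly in the points of the $n$ outermost lower edges. Each step of the excursion either slides $H_l$ along these edges, or changes the link by an isotopy away from the plane. Hence an ambient isotopy carries the link at $\pi_i$ together with $H_i$ to the link at $\pi_j$ together with $H_j$, respecting the components and the two sides of the half-plane.

At $\pi_i$, the component $z$ meets the plane only in $H_i$. Closing its left arcs and its right arcs by the same paths in $H_i$, write $z=z_L+z_R$, where the cycles $z_L$ and $z_R$ lie in the closed left and right half-spaces. Then $\lk(y,z_L)=0$. At $\pi_j$, the component $z$ again meets the plane only in $H_j$, so the image of $z_R$ again lies in the closed right half-space. Thus $\lk(y,z_R)=0$. This contradicts $\lk(y,z)\ne0$.

\step{3} \emph{A component of $K$ that is inactive at both ends of an excursion $[i,j]$ has the same state at both ends.} We use induction on $j-i$. The claim is clear if $j-i\le1$, since no component lies over the strip of a single letter. Otherwise, by Step 2, it is enough to find one such component whose two states agree.

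If the lower height equals the level $n$ at some $\pi_l$ with $i<l<j$, choose a component that is inactive at $\pi_i,\pi_l,\pi_j$, and apply the inductive hypothesis twice. If not, $[i+1,j-1]$ is an excursion of level $n+1$. Choose a component that is inactive at $\pi_i,\pi_{i+1},\pi_{j-1},\pi_j$ and does not meet the plane at $\pi_{i+1}$ on the innermost lower edge. This excludes at most $4(4R+4)+2$ components, so a choice exists. Its state is unchanged by the first and last steps, and its states at $\pi_{i+1}$ and $\pi_{j-1}$ agree by induction.

\smallskip
Finally, $[0,r]$ is an excursion, and every component of $K$ is inactive at its ends. Yet every component passes from the right to the left. This contradicts Step 3.
\end{proof}

We do not claim that the local moves in Theorems \ref{main} and \ref{unoriented} are independent. It would be interesting to find a shortest list, and to bound the number of moves needed in terms of the number of leaves.

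\end{document}
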